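\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\Err}{\mathcal E}
\newcommand{\xor}{\oplus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\barh}{\overline h}

\title{Fully Random Samples from Tornado Tabulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash-based estimator looks at the keys that hash into some small region, and its accuracy depends on how that sample is distributed. For tornado tabulation with $d$ derived characters and tables of size $s$, Aamand, Bercea, Houen, Klausen, and Thorup (2024) bounded the lower tail of the sample size by $3\exp(-\delta^2\mu/7)$ plus an added error of order at least $(3/s)^{d-3}\log s$, for expected sizes $\mu\in[s/4,s/2]$.

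We show that the \emph{whole sample}, with its keys and hash values, is close in total variation to a fully random sample. For $\mu\le s/4$ the distance is at most $756(3/s)^{d-2}+s^22^{-s/2}$, and the exponent $d-2$ is optimal. For all $\mu\le s/2$ we obtain the classic lower tail $\exp(-\delta^2\mu/2)$, with a smaller added error than before and no condition on the key length. Finally, for a fixed number of characters and $s\to\infty$, we obtain the two-sided tail $\exp(-(1-o(1))\delta^2\mu/2)$ for arbitrarily large $\mu$. Here the added error is $s^{-2d+o(1)}$, and the exponent $2d$ is optimal.
\end{abstract}

\section{Introduction}

Sampling algorithms are usually analyzed with a fully random hash function and then run with one that fits in cache. To trust the analysis, we need to know that this substitution is harmless. The strongest answer one can hope for is the following.
\begin{center}
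\emph{A practical hash function whose samples are distributed like fully random samples.}
\end{center}
We prove that tornado tabulation, introduced by Bercea, Beretta, Klausen, Houen, and Thorup~\cite{BBKHT23}, is such a function.

\subsection{Local Uniformity and Concentrated Selection}

Keys consist of $c$ characters from an alphabet $\Sigma$ of size $s$. Throughout, $s\ge 2^8$ is a power of two. The function $h:\Sigma^c\to\cR$ is a tornado tabulation function with $d$ derived characters, so it uses $c+d$ tables of size $s$ (see Section~\ref{sec:prelim}).

A \emph{selector} specifies a set $G_x\subseteq\cR$ for every key $x$. The selected keys, and their expected number, are
\[
X=\{x\mid h(x)\in G_x\},\qquad \mu=\sum_x p_x,\qquad\text{where } p_x=|G_x|/|\cR| .
\]
Keys outside the input have $G_x=\emptyset$. Thresholds and bitmasks are special cases. The \emph{view} of a key is $V_x(h)=h(x)$ if $x\in X$, and $V_x(h)=\bot$ otherwise. Thus $V(h)=(V_x(h))_x$ records which keys are selected and what they hash to.

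Dahlgaard, Knudsen, Rotenberg, and Thorup~\cite{DKRT15} proposed to control the view through two separate properties, which we discuss in turn.

\subsubsection{Local Uniformity}

Suppose that selection depends only on some of the output bits. Local uniformity says that, with high probability, the other bits are fully random on $X$. It was proved for mixed tabulation in~\cite{DKRT15}. For tornado tabulation and $\mu\le s/2$, it was proved in~\cite{BBKHT23} with the explicit failure probability $7\mu^3(3/s)^{d+1}+2^{-s/2}$. The property makes no claim about the distribution of $X$ itself.

\subsubsection{Concentration for Selection}

The second property is a tail bound on $|X|$ of the form $O(\exp(-\delta^2\mu/\cF))+P$ for a relative deviation $\delta$. Following~\cite{ABHKT24}, we call $\cF$ the \emph{exponent factor} and $P$ the \emph{added error probability}. For the lower tail of fully random hashing, $\cF=2$ and $P=0$.

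With $k$-independent hashing one gets $P=e^{-\Omega(k)}$~\cite{SSS95}, so a small $P$ needs a large $k$. Double tabulation is highly independent, but needs about $6c$ derived characters~\cite{Tho13}. For the faster tabulation schemes, the bounds in~\cite{PT12,PT13,AKKRT20,HT22} have large exponent factors. The one due to Houen and Thorup~\cite{HT22}, as quoted for tornado tabulation in~\cite{ABHKT24}, is $\cF=(Cc^2\gamma)^c$ with $P=s^{-c\gamma}$, where $C$ is an unspecified constant.

For $\mu\le s/2$, the classic Chernoff \emph{upper} tail was established in~\cite{BBKHT23}. The best previous \emph{lower} tail that we know of is the main theorem of Aamand, Bercea, Houen, Klausen, and Thorup~\cite{ABHKT24}. With $b=d-3\ge1$, it assumes $c\le\ln s$, $s\ge2^{16}b^2$, and $\mu\in[s/4,s/2]$, and gives
\begin{equation}\label{eq:old}
\Pr[|X|<(1-\delta)\mu]<3e^{-\delta^2\mu/7}+(c+b+1)\ln s\cdot\left(49(3/s)^b+3\cdot2^{-s/2}\right).
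\end{equation}
For threshold sampling with $\mu\le s/278$, they improve the exponent factor to $3$.

\paragraph{Our Technical Contribution.}
Our first theorem replaces both properties by a single one.

\begin{theorem}\label{thm:coupling}
Let $d\ge3$, $\mu\le s/2$, and $f=2\mu/s$. Then $h$ can be coupled with a fully random function $h^*$ so that the expected number of keys with $V_x(h)\ne V_x(h^*)$ is at most
\[
\Err(\mu,d)=112\,\mu^3(3/s)^{d+1}\min\left\{(1-f)^{-4},\,s^4/384\right\}+s^2\max\{1/2,\,0.96f\}^{s/2}.
\]
In particular, the total variation distance $\dtv(V(h),V(h^*))$ is at most $\Err(\mu,d)$.
\end{theorem}

There is no condition on $c$ or on the selector. Two special cases are
\begin{align}
\Err(\mu,d)&\le756(3/s)^{d-2}+s^22^{-s/2}&&\text{for }\mu\le s/4,\label{eq:quarter}\\
\Err(\mu,d)&\le80(3/s)^{d-6}+s^2e^{-s/49}&&\text{for }\mu\le s/2.\label{eq:half}
\end{align}
When $\mu/s$ is bounded away from $1/2$, the leading term is within a constant factor of the known bound for local uniformity alone. The loss in~\eqref{eq:half} can be mostly avoided if we only want the lower tail.

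\begin{theorem}\label{thm:tail}
Let $d\ge4$ and $\mu\le s/2$. For every $\delta\in[0,1]$,
\[
\Pr[|X|\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}+160(3/s)^{d-3}+2e^{-s/800}.
\]
\end{theorem}

This improves~\eqref{eq:old} for every admissible choice of parameters. The exponent factor is that of fully random hashing. Under the hypotheses of~\eqref{eq:old}, our added error is at most $161(3/s)^b$, whereas the one in~\eqref{eq:old} exceeds $1600(3/s)^b$.

The next theorem removes the upper limit on $\mu$ and determines the best added error. It applies to weighted sums, and it is asymptotic in $s$.

\begin{theorem}\label{thm:all}
Fix $c,d\ge1$ and $\eps>0$, and let $s$ be sufficiently large. For each key $x$, let $\phi_x:\cR\to[-1,1]$ have mean zero and variance $\sigma_x^2$ on a uniform argument. Put $\sigma^2=\sum_x\sigma_x^2$, and let $v\ge\max\{\sigma^2,s^\eps\}$. Then for all $t\ge0$,
\[
\Pr\Big[\sum_x\phi_x(h(x))\ge t\Big]\le2\exp\left(-\frac{(1-\eps)t^2}{2v}\right)+s^{-2d+\eps}.
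\]
\end{theorem}

Taking $\phi_x(r)=\pm([r\in G_x]-p_x)$ and $v=\mu$ bounds both tails of $|X|$ with exponent factor $2/(1-\eps)$ for every $\mu\ge s^\eps$. Smaller $\mu$ are covered by Theorem~\ref{thm:coupling}. The exponents $d-2$ and $2d$ cannot be improved.

\begin{theorem}\label{thm:lower}
Fix $c\ge2$ and $d\ge1$, and let $s\to\infty$.
\begin{enumerate}
\item[(a)] If $d\ge3$, there are a range $\cR$ and a selector with $\mu=s/4$ such that $\dtv(V(h),V(h^*))=\Omega(s^{2-d})$.
\item[(b)] For every $\gamma>0$ there is an $\eps>0$ for which Theorem~\ref{thm:all} fails if $s^{-2d+\eps}$ is replaced by $s^{-2d-\gamma}$. It fails already for the lower tail of $|X|$, with $\mu=s/2$ and $v=\sigma^2$.
\end{enumerate}
\end{theorem}

Two gaps remain. We do not know whether the loss in~\eqref{eq:half} near $\mu=s/2$ is necessary. Also, our proof of Theorem~\ref{thm:all} does not give a useful bound for practical values of $s$; for those one should use Theorems~\ref{thm:coupling} and~\ref{thm:tail}.

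\subsection{Roadmap of the Paper}
Section~\ref{sec:app} gives consequences for sampling, and Section~\ref{sec:prelim} collects definitions and cited results. Section~\ref{sec:tech} presents the main idea, which reduces Theorem~\ref{thm:coupling} to a bound on a corank. That bound is proved in Section~\ref{sec:corank}. Sections~\ref{sec:tail}, \ref{sec:all}, and~\ref{sec:lower} prove Theorems~\ref{thm:tail}, \ref{thm:all}, and~\ref{thm:lower}.

\section{Applications to Hash-Based Sampling and Estimation}\label{sec:app}

The framework of~\cite{DKRT15,ABHKT24} compares $h$ on the input with $h^*$ on a slightly larger or smaller input, and so needs a monotone estimator. Theorem~\ref{thm:coupling} compares them on the same input and needs no monotonicity.

\begin{corollary}\label{cor:app}
Let $d\ge3$ and $\mu\le s/2$. Suppose that a statistic of the hash function is determined by the view whenever the view lies in a set $\mathcal V$, and that $\Pr[V(h^*)\notin\mathcal V]\le P$. Then the distributions of the statistic under $h$ and $h^*$ are within total variation distance $P+\Err(\mu,d)$.
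\end{corollary}
\begin{proof}
In the coupling, the two statistics agree whenever $V(h)=V(h^*)\in\mathcal V$.
\end{proof}

\paragraph{Threshold Sampling.}
Here the sample is the view, so $P=0$. For $\mu\le s/4$, both tails of the sample size are the exact binomial tails, up to the error~\eqref{eq:quarter}.

\paragraph{Bottom-$k$ and $k$-Partition Sketches.}
If the input has at most $s/4$ keys, select them all. Otherwise, assuming that hash values have enough bits, use a threshold with $\mu\in[s/8,s/4]$. The bottom-$k$ sample is determined by the view once $k$ keys are selected, so $P\le e^{-s/64}$ for $k\le s/16$. HyperLogLog and one-permutation hashing use the smallest local hash value in each of $k$ buckets. For them we apply the threshold to the local hash value. The sketch is determined once every bucket has a selected key, so $P\le ke^{-s/(8k)}$.

\section{Preliminaries: Tornado Tabulation Hashing}\label{sec:prelim}

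Both $\Sigma$ and $\cR$ are sets of bit strings under $\xor$. We identify $x\in\Sigma^k$ with the vector in $\mathbb F_2^{[k]\times\Sigma}$ that has ones at $(1,x_1),\dots,(k,x_k)$. A \emph{simple tabulation} function on $\Sigma^k$ is a uniformly random linear map on this space; its table entries are the images of the unit vectors. It is therefore fully random on linearly independent keys. A nonempty set of keys with sum zero is a \emph{zero set}. In a zero set, every character occurs an even number of times in each position. Any three distinct keys are linearly independent.

Tornado tabulation uses independent simple tabulation functions $\tilde h_j:\Sigma^{c+j-1}\to\Sigma$ for $j=0,\dots,d$, and $\hat h:\Sigma^{c+d}\to\cR$. The \emph{derived key} $\tilde x\in\Sigma^{c+d}$ is given by
\[
\tilde x_i=x_i\ \ (i<c),\qquad
\tilde x_c=x_c\xor\tilde h_0(x_1\cdots x_{c-1}),\qquad
\tilde x_{c+j}=\tilde h_j(\tilde x_1\cdots\tilde x_{c+j-1})\ \ (1\le j\le d),
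\]
and $h(x)=\hat h(\tilde x)$. The \emph{twist} $x\mapsto\tilde x_1\cdots\tilde x_c$ is a permutation of $\Sigma^c$.

\medskip\noindent\textbf{Linear Independence.}
The \emph{$j$-prefix} of $x$ is $\tilde x_1\cdots\tilde x_{c+j}$. A set $W$ of keys is \emph{$j$-independent} if its $j$-prefixes are linearly independent. It is \emph{$j$-closed} if their span contains the $j$-prefix of no key outside $W$. Both properties are determined by $\tilde h_0,\dots,\tilde h_j$. Appending characters preserves independence, so we have the following.

\begin{lemma}\label{lem:fresh}
Fix $\tilde h_0,\dots,\tilde h_j$ so that $W$ is $j$-independent. Then the tuples $(\tilde x_{c+j+1},\dots,\tilde x_{c+d},h(x))$ for $x\in W$ are independent and uniform.
\end{lemma}

We use one result from earlier work on tornado tabulation.

\begin{theorem}[{\cite[Theorem 4]{BBKHT23}}]\label{thm:bbkht}
Let $Q\subseteq\Sigma^c$, and let $g:\Sigma^c\times\cR\times\cR^Q\to\{0,1\}$ satisfy $g(x,\cdot,\cdot)=1$ for $x\in Q$. Put $\mu^g=\sum_x\max_{\varphi\in\cR^Q}\Pr_r[g(x,r,\varphi)=1]$, where $r\in\cR$ is uniform. If $\mu^g\le s/2$, then the derived keys of $\{x\mid g(x,h(x),h|_Q)=1\}$ are linearly dependent with probability at most $7(\mu^g)^3(3/s)^{d+1}+2^{-s/2}$.
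\end{theorem}

\noindent\textbf{Intermediate States.}
For $0\le j\le d$, let $H_j(x)\in\Sigma^{d-j}\times\cR$ be the total contribution of the $j$-prefix of $x$ to $(\tilde h_{j+1},\dots,\tilde h_d,\hat h)$. Then $H_j$ is a tornado tabulation function with $j$ derived characters, and $H_d=h$. Given $\tilde h_0,\dots,\tilde h_j$, it is a simple tabulation function of the $j$-prefix. For $j<d$, the first coordinate of $H_j(x)$ is $\tilde x_{c+j+1}$, and
\begin{equation}\label{eq:state}
H_j(x)=(\alpha,z)\quad\Longrightarrow\quad H_{j+1}(x)=z\xor T_{j+1}[\alpha].
\end{equation}
Here $T_{j+1}:\Sigma\to\Sigma^{d-j-1}\times\cR$ is a fully random table, independent of $H_0,\dots,H_j$.

\medskip\noindent\textbf{Standard Inequalities.}
We write $\|Z\|_q=(\E|Z|^q)^{1/q}$.
\begin{itemize}
\item \emph{Bonami}~\cite[Theorem 9.21]{OD14}. A polynomial $Z$ of degree at most $k$ in independent uniform signs has $\|Z\|_q\le q^{k/2}\|Z\|_2$ for $q\ge2$.
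\item \emph{Freedman}~\cite{Fre75}. A martingale starting at $0$, with increments at most $B$ and total conditional variance at most $V$, reaches $t$ with probability at most $\exp(-t^2/(2V+2Bt/3))$.
\item \emph{Bernstein}. The same bound holds for a sum of independent variables that are at most $B$, have nonpositive means, and have second moments summing to at most $V$.
\item \emph{Negative association}~\cite{DR98}. If balls are thrown independently into bins with loads $N_\alpha$, then $\E\prod_\alpha u(N_\alpha)\le\prod_\alpha\E\, u(N_\alpha)$ for every nondecreasing $u\ge0$.
\end{itemize}

\section{Technical Contribution}\label{sec:tech}

As explained in~\cite{ABHKT24}, the difficulty with lower tails lies in the keys that are \emph{not} selected. There may be far more of them than there are table entries, so their hash values are highly dependent.

We get around this by changing the tables only by xoring a single value $\Delta$ into some entries. However many entries are changed, each key $y$ then hashes to $h(y)$ or to $h(y)\xor\Delta$. So the only keys whose views can change are those in
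\[
U_\Delta=\{y\mid h(y)\in G_y\cup(G_y\xor\Delta)\}.
\]
This set is unaffected by such changes, and it is itself a selected set, of expected size at most $2\mu$. If its derived keys are linearly independent, we can change the hash value of any one of its keys and of no other. This is local uniformity with a single free bit, in the direction $\Delta$. The new point is that averaging over $\Delta$ rerandomizes the selection itself.

\subsection{Rerandomizing One Key}

Fix an order on the keys. Call $x$ \emph{redundant} in a set $U$ if $x\in U$ and $\tilde x$ lies in the span of $\{\tilde y\mid y\in U,\ y<x\}$. The number of redundant keys is the \emph{corank} of $U$, that is, $|U|$ minus the rank of its derived keys. Write $V_x=V_x(h)$ and $V_{<x}=(V_y)_{y<x}$.

\begin{lemma}\label{lem:flip}
Let $V_x^\circ$ be the view of $x$ under a uniform hash value independent of $h$. Then
\[
\dtv\big((V_{<x},V_x),\,(V_{<x},V_x^\circ)\big)\le\Pr[x\text{ is redundant in }U_\Delta],
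\]
where $\Delta\in\cR$ is uniform and independent of $h$.
\end{lemma}
\begin{proof}
Fix $\Delta$ and all derived keys. Let $V_x^\Delta$ be the view of $x$ under the hash value $h(x)\xor\Delta$. We define a map $\iota$ on the possible choices of $\hat h$. If $x\notin U_\Delta$, or if $x$ is redundant in $U_\Delta$, then $\iota$ changes nothing. Otherwise there is a linear functional $\ell$ with $\ell(\tilde x)=1$ and $\ell(\tilde y)=0$ for all $y\in U_\Delta$ with $y<x$. Choose $\ell$ by a fixed rule that depends on $\hat h$ only through $U_\Delta$, and let
\[
(\iota\hat h)(z)=\hat h(z)\xor\ell(z)\Delta .
\]
This is again a linear map. Each hash value changes by $0$ or $\Delta$, so $U_\Delta$ is unchanged. Hence $\iota$ is an involution, and so preserves the uniform distribution.

Suppose that $x$ is not redundant. We claim that $\iota$ turns $(V_{<x},V_x)$ into $(V_{<x},V_x^\Delta)$. If $x\notin U_\Delta$, this holds because $V_x=V_x^\Delta=\bot$. If $x\in U_\Delta$, then $h(x)$ becomes $h(x)\xor\Delta$. The smaller keys in $U_\Delta$ keep their hash values, and the smaller keys outside $U_\Delta$ keep the view $\bot$. This proves the claim.

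So the distance between $(V_{<x},V_x)$ and $(V_{<x},V_x^\Delta)$ is at most the probability that $x$ is redundant. Now average over the derived keys and $\Delta$. For uniform $\Delta$, the value $h(x)\xor\Delta$ is uniform and independent of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}

The remaining ingredient is proved in Section~\ref{sec:corank}.

\begin{lemma}\label{lem:corank}
Let $d\ge3$ and $f\le1$, and let $U$ be selected by a selector with $\E|U|\le fs$. Then the expected corank of $U$ is at most $\Err(fs/2,d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We use the standard sequential coupling, as in Marton~\cite{Mar86}. For each $x$ in turn, take an optimal coupling of the law of $V_x$ given $V_{<x}$ with the law of $V_x^\circ$. Use it, with fresh randomness, to generate a value $V_x^*$ from $(V_{<x},V_x)$.

The earlier values $V^*_{<x}$ are functions of $V_{<x}$ and independent randomness. So, given $(V_{<x},V^*_{<x})$, the value $V_x^*$ has the law of $V_x^\circ$. Hence the $V_x^*$ are independent, and they are the view of a fully random function $h^*$. Moreover, $\Pr[V_x\ne V_x^*]$ equals the distance in Lemma~\ref{lem:flip}. Summing over $x$, the expected number of disagreements is at most the expected corank of $U_\Delta$. For each fixed $\Delta$ we have $\E|U_\Delta|\le2\mu=fs$, so Lemma~\ref{lem:corank} applies.
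\end{proof}

\section{Bounding the Corank}\label{sec:corank}

Theorem~\ref{thm:bbkht} does not give Lemma~\ref{lem:corank} directly. It bounds the probability that the corank is positive, rather than its expectation, and only for $f\le1/2$. We follow the idea from~\cite{BBKHT23} of walking along alternating cycles on the last two derived characters. We root the walk at a redundant key, and we treat the other characters with the next lemma, whose dependence on $k$ is only polynomial.

\begin{lemma}\label{lem:closed}
A fixed set $W$ of $k<s/2$ keys fails to be $(d-2)$-closed with probability at most
\[
\beta_k=7k^3(3/s)^{d-1}+2^{-s/2}.
\]
\end{lemma}
\begin{proof}
Complete $\tilde h_0,\dots,\tilde h_{d-2}$ to a tornado tabulation function $h'$ with $d-2$ derived characters and an auxiliary range $\cR'$. Apply Theorem~\ref{thm:bbkht} to $h'$ with $Q=W$, selecting $y$ if $y\in W$ or $h'(y)$ lies in the $\mathbb F_2$-span of $h'(W)$. Then $\mu^g\le k+s^c2^k/|\cR'|$. If the $(d-2)$-prefix of some $y\notin W$ lies in the span of those of $W$, then $y$ is selected by linearity, and the selected derived keys are dependent. Let $|\cR'|\to\infty$.
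\end{proof}

\subsection{Defining an Obstruction}

A \emph{traversal} of a set $W$ of $k$ keys is an ordering $y_1,\dots,y_k$ of $W$ together with a set of odd indices, called \emph{starts}. The index $1$ must be a start, and every start $i$ must satisfy $y_i=\max\{y_i,\dots,y_k\}$. The traversal prescribes one \emph{collision} for each $i=2,\dots,k$:
\begin{itemize}
\item if $i$ is even, then $\tilde y_{i-1}$ and $\tilde y_i$ agree in position $c+d$;
\item if $i$ is odd and not a start, then $\tilde y_{i-1}$ and $\tilde y_i$ agree in position $c+d-1$;
\item if $i$ is a start, then $\tilde y_{i-1}$ and $\tilde y_{i'}$ agree in position $c+d-1$, where $i'$ is the previous start.
\end{itemize}
In each of the two positions, the prescribed collisions form a matching. When building a traversal, there are $k-i+1$ choices at an even index $i$ and $k-i+2$ choices at an odd index $i\ge3$. So $W$ has $((k-1)!!)^2$ traversals.

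Put $K=s/2$. A set $W$ with $3\le|W|\le K$ is an \emph{obstruction} if
\begin{enumerate}
\item $W$ is $(d-2)$-independent;
\item $|W|=K$, or $W$ is not $(d-2)$-closed;
\item all collisions of some traversal of $W$ occur; and
\item $W\subseteq U$.
\end{enumerate}

\begin{lemma}\label{lem:obstruction}
The corank of $U$ is at most the number of obstructions.
\end{lemma}
\begin{proof}
We show that every redundant key $x$ is the largest key of some obstruction. There is a set $Z\subseteq U$ with $\max Z=x$ whose derived keys form a zero set. So $Z$ has a perfect matching $M$ that pairs keys agreeing in position $c+d$, and a perfect matching $M'$ that pairs keys agreeing in position $c+d-1$. Together they split $Z$ into alternating cycles, possibly of length two.

List $Z$ as follows. Start at the largest unlisted key, go around its cycle beginning with an edge of $M$, and repeat. This is a traversal of $Z$ that begins with $x$, and all its collisions occur. Every initial segment inherits such a traversal.

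Let $W$ be the longest $(d-2)$-independent initial segment with at most $K$ keys. Then $|W|\ge3$. Also $W\ne Z$, because the $(d-2)$-prefixes of $Z$ sum to zero. If $|W|<K$, the next key in the list shows that $W$ is not $(d-2)$-closed.
\end{proof}

\subsection{Counting Obstructions}

\begin{proof}[Proof of Lemma~\ref{lem:corank}]
Let $q_y=\Pr[y\in U]$. Conditions 1 and 2 depend only on $\tilde h_0,\dots,\tilde h_{d-2}$. Fix these functions so that $W$ satisfies condition 1. By Lemma~\ref{lem:fresh}, the last two characters and the hash values of the keys in $W$ are independent and uniform. So the collisions of a given traversal occur with probability $s^{1-|W|}$, and independently $W\subseteq U$ with probability $\prod_{y\in W}q_y$. We also have
\[
\sum_{|W|=k}\ \prod_{y\in W}q_y\le\frac{(fs)^k}{k!}.
\]

\paragraph{Short obstructions.}
For $3\le k<K$, Lemma~\ref{lem:closed} bounds the expected number of obstructions of size $k$ by
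\[
\frac{(fs)^k}{k!}\,((k-1)!!)^2\,s^{1-k}\beta_k=sf^k\,\frac{(k-1)!!}{k!!}\,\beta_k\le\frac23\,sf^k\beta_k .
\]
For $k\ge3$ we have $\frac23k^3\le18\binom k3$. Furthermore,
\[
\sum_{k=3}^{K-1}\binom k3f^{k-3}\le\min\left\{(1-f)^{-4},\binom K4\right\}\le m,\qquad\text{where } m=\min\{(1-f)^{-4},\,s^4/384\}.
\]
So the short obstructions contribute at most
\[
126\,sf^3(3/s)^{d-1}m+\tfrac13s^22^{-s/2}=112\,(fs/2)^3(3/s)^{d+1}m+\tfrac13s^22^{-s/2}.
\]

\paragraph{Long obstructions.}
For $|W|=K$ we need a count that decays even when $f=1$. Since $K$ is even, condition 3 has two consequences. First, every character occurs an even number of times in position $c+d$. For any $\tau>0$, this has probability
\[
K!\,s^{-K}\,[z^K](\cosh z)^s\le K!\,s^{-K}(\cosh\tau)^s\tau^{-K},
\]
where $[z^K]$ extracts a Taylor coefficient. Second, there are $K/2-1$ disjoint colliding pairs in position $c+d-1$. This has probability at most $\frac K2(K-1)!!\,s^{1-K/2}$.

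Now use $(K-1)!!\le\sqrt2\,(K/e)^{K/2}$ and $s=2K$. The expected number of long obstructions is at most
\[
f^K(\cosh\tau)^s\tau^{-K}\cdot\frac{Ks}{\sqrt2}\left(\frac K{es}\right)^{K/2}
=\frac{s^2}{2\sqrt2}\left(\frac{f\cosh^2\tau}{\tau\sqrt{2e}}\right)^{s/2}.
\]
For $\tau=3/4$ we have $\cosh^2\tau/(\tau\sqrt{2e})<0.96$. Since $\frac13+\frac1{2\sqrt2}<1$, the two contributions sum to at most $\Err(fs/2,d)$. Lemma~\ref{lem:obstruction} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

As in~\cite{ABHKT24}, we condition on everything except the last table, and split $X$ into buckets by the last derived character. We then apply Theorem~\ref{thm:coupling} to half of the buckets at a time.

We first assume $0<\delta\le1/10$. Let $\barh=H_{d-1}$, and let $N_\alpha$ be the number of keys $x\in X$ with $\tilde x_{c+d}=\alpha$. By~\eqref{eq:state}, the $N_\alpha$ are independent given $\barh$, and $\sum_\alpha\E[N_\alpha\mid\barh]=\mu$. Put
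\[
\lambda=\mu/s\le1/2,\qquad a=\delta\lambda\le1/20,\qquad\psi(n)=(1-\delta)^n-1+\delta n .
\]
On the nonnegative integers, $\psi$ is convex and has increments in $[0,\delta]$, and $0\le\psi(n)\le\min\{\delta n,\delta^2\binom n2\}$. For a Poisson variable $N$ with mean $\lambda$, let $\kappa=\E\,\psi(N)=e^{-a}-1+a$.

\paragraph{Conditioning on $\barh$.}
Let $m_\alpha=\E[(1-\delta)^{N_\alpha}\mid\barh]$ and $\Psi=\sum_\alpha\psi(N_\alpha)$. Then
\[
\sum_\alpha m_\alpha=s(1-a)+\E[\Psi\mid\barh]=se^{-a}+\E[\Psi-s\kappa\mid\barh].
\]
Since $m_\alpha\le e^{-a}\exp(e^am_\alpha-1)$, we get $\prod_\alpha m_\alpha\le\exp(-\delta\mu+e^a\E[\Psi-s\kappa\mid\barh])$. Markov's inequality for $(1-\delta)^{|X|}$ now gives
\begin{equation}\label{eq:conditional}
\Pr[|X|\le(1-\delta)\mu\mid\barh]\le C\exp\big(e^a\,\E[\Psi-s\kappa\mid\barh]\big),
\end{equation}
where
\[
C=\left(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\right)^{\mu}\le\exp\left(-\frac{\delta^2\mu}2-\frac{\delta^3\mu}6\right).
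\]

\paragraph{Coupling the two halves.}
Split $\Sigma$ into halves $\Gamma_1$ and $\Gamma_2$. For a fixed last table $T_d$ and $i\in\{1,2\}$, the sets
\[
\{(\alpha,r)\mid\alpha\in\Gamma_i,\ r\xor T_d[\alpha]\in G_x\}
\]
form a selector for $\barh$ with expectation $\mu/2\le s/4$. Its view determines $(N_\alpha)_{\alpha\in\Gamma_i}$. Apply Theorem~\ref{thm:coupling} to it, for each $T_d$ and $i$, and realize the two couplings independently given $(\barh,T_d)$.

This yields counts $N_\alpha^*$. Within each half, they are the loads obtained when every key $x$ independently enters each bucket with probability $p_x/s$. Let $\Psi^*=\sum_\alpha\psi(N_\alpha^*)$, and let $D$ be the total number of disagreeing views in the two couplings. Since $\psi$ has increments in $[0,\delta]$,
\[
\Psi\le\Psi^*+\delta D,\qquad\E D\le2\Err(s/4,d-1).
\]

For $u,y\ge0$ we have $\min\{1,ue^y\}\le u+y$. Apply this to~\eqref{eq:conditional} with $y=e^a\delta\,\E[D\mid\barh]$. Taking expectations and using Jensen's inequality,
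\begin{equation}\label{eq:split}
\Pr[|X|\le(1-\delta)\mu]\le C\,\E\exp\big(e^a(\Psi^*-s\kappa)\big)+2e^a\delta\,\Err(s/4,d-1).
\end{equation}

\paragraph{The fully random loads.}
Put $\theta=2e^a$. We apply Cauchy--Schwarz to separate the halves, and negative association within each half. Each $N_\alpha^*$ is a sum of independent indicators with total mean $\lambda$, so it is dominated by $N$ in the convex order. As $e^{\theta\psi}$ is convex, we obtain
\[
\E\exp\big(e^a(\Psi^*-s\kappa)\big)\le\big(\E\,e^{\theta(\psi(N)-\kappa)}\big)^{s/2}
\le\exp\left(\frac{s\theta^2}4\,\E\big[\psi(N)^2e^{\theta\psi(N)}\big]\right).
\]
The last step uses $e^y\le1+y+y^2e^y/2$ for $y\ge0$. We have $e^{\theta\delta}\le5/4$ and $\binom n2^2=\binom n2+6\binom n3+6\binom n4$. So, with $\omega=5\lambda/4$,
\[
\E\big[\psi(N)^2e^{\theta\psi(N)}\big]\le\delta^4\,\E\left[\tbinom N2^2(5/4)^N\right]
=\delta^4e^{\lambda/4}\left(\frac{\omega^2}2+\omega^3+\frac{\omega^4}4\right)\le1.1\,\delta^4\lambda .
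\]
The exponent above is thus at most $1.1e^{2a}\delta^4\mu\le\delta^3\mu/6$. By~\eqref{eq:split} and~\eqref{eq:quarter},
\begin{equation}\label{eq:smalldelta}
\Pr[|X|\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}+159(3/s)^{d-3}+s^22^{-s/2}\qquad(\delta\le1/10).
\end{equation}

\paragraph{Larger deviations.}
Note that $s^22^{-s/2}\le e^{-s/800}$. If $\delta>1/10$ and $\mu\ge s/4$, apply~\eqref{eq:smalldelta} at $\delta=1/10$, where the first term is at most $e^{-s/800}$. If $\mu<s/4$, the theorem follows for all $\delta$ from~\eqref{eq:quarter} and the Chernoff bound for $h^*$. \qed

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We may assume $\eps\le1/2$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $c$, $d$, and $\eps$. We fix the twist and rename each key by its twisted version, so that $H_0$ is a simple tabulation function. Put
\[
\eta=\frac{\eps}{d+1},\qquad B=s^{\eps/4}\big(\sqrt{v/s}+1\big)\le2s^{-\eps/4}\sqrt v .
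\]

Write $H_j=(Y_j,R_j)$ with $Y_j\in\Sigma^{d-j}$ and $R_j\in\cR$. Define
\[
F_j(y,r)=\sum_{x:\,Y_j(x)=y}\phi_x(R_j(x)\xor r).
\]
For functions of $(y,r)$ we use the inner product $\langle F,F'\rangle=\sum_y\E_r\,F(y,r)F'(y,r)$, with $r$ uniform, and its norm $\|\cdot\|$. For $j<d$, let $F_{j,\alpha}(y,r)=F_j((\alpha,y),r)$. Each $F_{j,\alpha}$ has mean zero, and $\sum_\alpha\|F_{j,\alpha}\|^2=\|F_j\|^2$. By~\eqref{eq:state},
\begin{equation}\label{eq:translate}
F_{j+1}(z)=\sum_\alpha F_{j,\alpha}(z\xor T_{j+1}[\alpha]).
\end{equation}
In particular, $S=\sum_x\phi_x(h(x))=\sum_\alpha F_{d-1,\alpha}(T_d[\alpha])$. Given $H_{d-1}$, this is a sum of independent centered variables with total variance $\|F_{d-1}\|^2$.

Tracking such sums of squares by martingales goes back to~\cite{AKKRT20,HT22}, where constant factors are lost. We show that the norm grows by at most a negligible amount at each level. It then remains to bound $\|F_0\|$, which is very well concentrated because $Y_0$ spreads the keys over $s^d$ cells.

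\subsection{Preliminaries}

Moment bounds like the following are known~\cite{HT22}. We include a short proof, which again uses a shift $\Delta$.

\begin{lemma}\label{lem:moments}
Let $g$ be a simple tabulation function on $\Sigma^k$, and let $q\ge2$. If the functions $\phi_x$ take values in $[-1,1]$, have mean zero, and have total variance $\sigma^2$, then
\[
\Big\|\sum_x\phi_x(g(x))\Big\|_q\le2q^{k/2}\sqrt{2\sigma^2+4q^k}.
\]
\end{lemma}
\begin{proof}
For arbitrary real functions $u_x$ and fixed $\Delta$, let $b_x=u_x(g(x))-u_x(g(x)\xor\Delta)$. Xor $\Delta$ into a uniformly random subset of the table entries. This preserves the law of $g$, and multiplies $b_x$ by $\prod_i\zeta_{i,x_i}$, where the $\zeta_{i,\alpha}$ are independent uniform signs. So Bonami's inequality gives
\[
\Big\|\sum_xb_x\Big\|_q\le q^{k/2}\Big\|\sum_xb_x^2\Big\|_{q/2}^{1/2}\le2q^{k/2}\Big\|\sum_xu_x(g(x))^2\Big\|_q^{1/2}.
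\]
Averaging over $\Delta$, the same bound holds for $\sum_x(u_x(g(x))-\E\,u_x(g(x)))$.

Let $A=\sum_x\phi_x(g(x))^2$. Taking $u_x=\phi_x^2$ and using $u_x^2\le u_x$ gives $\|A\|_q\le\sigma^2+2q^{k/2}\|A\|_q^{1/2}$. Hence $\|A\|_q\le2\sigma^2+4q^k$. Now take $u_x=\phi_x$.
\end{proof}

A \emph{parity} on a set of bit strings is a homomorphism to $\{\pm1\}$. For $j<d$, $\alpha\in\Sigma$, and a parity $\chi$ on $\Sigma^{d-j-1}$, let
\[
Z_{j,\alpha,\chi}(r)=\sum_y\chi(y)F_{j,\alpha}(y,r).
\]
We call $H_j$ \emph{flat} if $\E_r\,Z_{j,\alpha,\chi}(r)^2\le B^2$ for all $\alpha$ and $\chi$.

\begin{lemma}\label{lem:flat}
With probability $1-O(s^{-2d})$, all of $H_0,\dots,H_{d-1}$ are flat, and $|F_{d-1,\alpha}(T_d[\alpha])|\le B$ for all $\alpha$.
\end{lemma}
\begin{proof}
For fixed $r$, we have $Z_{j,\alpha,\chi}(r)=\sum_x\phi'_x(H_j(x))$, where
\[
\phi'_x(\alpha',y,r')=[\alpha'=\alpha]\,\chi(y)\,\phi_x(r'\xor r).
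\]
These functions have mean zero and total variance $\sigma^2/s$. Condition on $\tilde h_1,\dots,\tilde h_j$ and apply Lemma~\ref{lem:moments} with $q=12d/\eps$. This gives $\|Z_{j,\alpha,\chi}(r)\|_q=O(\sqrt{v/s}+1)$. By Jensen's inequality, the same bound holds for $(\E_rZ_{j,\alpha,\chi}(r)^2)^{1/2}$. It also holds for $F_{d-1,\alpha}(T_d[\alpha])$, since $T_d$ is independent of $H_{d-1}$. Each of these $O(s^d)$ variables exceeds $B$ in absolute value with probability $O(s^{-\eps q/4})=O(s^{-3d})$.
\end{proof}

\subsection{From One Level to the Next}

\begin{lemma}\label{lem:step}
Let $j\le d-2$. Fix $H_0,\dots,H_j$ so that $H_j$ is flat and $\|F_j\|^2\le3v$. Then
\[
\Pr\big[\|F_{j+1}\|^2>\|F_j\|^2+\eta v\big]\le\exp(-\Omega(s^{\eps/4})).
\]
\end{lemma}
\begin{proof}
Number the characters $1,\dots,s$. Let $L_\alpha$ be the random translate of $F_{j,\alpha}$ in~\eqref{eq:translate}, and let $M_\alpha=L_1+\dots+L_\alpha$. The $L_\alpha$ are independent and have expectation zero. By Parseval's identity and flatness, $\|L_\alpha\|=\|F_{j,\alpha}\|\le B$.

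Put $m=d-j-1\ge1$. The functions $w(y,r)=s^{-m/2}\chi(y)\chi'(r)$, for parities $\chi$ and $\chi'$, form an orthonormal basis. Flatness and Cauchy--Schwarz give $\langle F_{j,\alpha},w\rangle^2\le B^2/s^m$. Translation by $T_{j+1}[\alpha]$ multiplies the coefficients in this basis by distinct parities of $T_{j+1}[\alpha]$, which are orthonormal. So for every fixed function $M$,
\[
\E\langle L_\alpha,M\rangle^2=\sum_w\langle F_{j,\alpha},w\rangle^2\langle M,w\rangle^2\le\frac{B^2}s\|M\|^2 .
\]

The sequence $\|M_\alpha\|^2-\sum_{\beta\le\alpha}\|F_{j,\beta}\|^2$ is a martingale with increments $2\langle L_\alpha,M_{\alpha-1}\rangle$. Its final value is $\|F_{j+1}\|^2-\|F_j\|^2$. Stop it when it first exceeds $\eta v$. Until then $\|M_\alpha\|^2\le4v$, so the increments are at most $4B\sqrt v$ and the total conditional variance is at most $16B^2v$. Freedman's inequality bounds the probability of exceeding $\eta v$ by $\exp(-\Omega(\sqrt v/B))$.
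\end{proof}

\subsection{The Bottom Level}

The next lemma explains the exponent $2d$. One coincidence in the tables, of probability $s^{-d}$, can double the variance. Going further takes two.

\begin{lemma}\label{lem:base}
For $i\in\{1,2\}$, we have $\Pr[\|F_0\|^2>(i+\eta)v]=O(s^{-i(d-2\eps/5)})$.
\end{lemma}
\begin{proof}
View $H_0=(Y_0,R_0)$ as a random linear map on $\mathbb F_2^{[c]\times\Sigma}$. For a nonzero vector $u$, define the following sums over ordered pairs of keys whose vectors add to $u$:
\[
C_u(\rho)=\sum_{x+x'=u}\E_r\,\phi_x(r)\phi_{x'}(r\xor\rho),\qquad a_u=\sum_{x+x'=u}\sigma_x\sigma_{x'}.
\]
Then $\E_\rho\,C_u(\rho)=0$. Each key has at most one partner, so Cauchy--Schwarz gives $|C_u(\rho)|\le a_u\le v$. Expanding the square,
\[
\|F_0\|^2=\sigma^2+\sum_{u\ne0}D_u,\qquad\text{where } D_u=[Y_0(u)=0]\,C_u(R_0(u)).
\]

For a uniform sign vector $\zeta$ indexed by $[c]\times\Sigma$, let $\zeta^u$ be the product of the signs on the support of $u$. Define
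\[
P(\zeta)=\sum_{u\ne0}a_u\zeta^u=\Big(\sum_x\sigma_x\zeta^x\Big)^2-\sigma^2 .
\]
By Bonami's inequality, $\|P\|_k=O(v)$ for every constant $k$. In particular, $\sum_ua_u^2=O(v^2)$. Put $\theta=s^{-\eps/5}$. Call $u$ \emph{heavy} if $a_u>\theta v$, and \emph{light} otherwise.

\paragraph{Heavy vectors.}
There are $O(\theta^{-2})$ heavy vectors, and each contributes at most $v$. Any two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. So for $i\in\{1,2\}$, the probability that at least $i$ heavy vectors have $Y_0(u)=0$ is $O((\theta^{-2}s^{-d})^i)$.

\paragraph{Light vectors.}
It remains to show that the light vectors contribute more than $\eta v$ with probability $O(s^{-2d})$. Choose an even constant $k$ with $\theta^{k-2}\le s^{-d}$. The $k$th moment of their contribution is the sum of $\E\prod_{l=1}^kD_{u_l}$ over all tuples of light vectors. A term vanishes if some $u_l$ is outside the span of the other entries, because then $H_0(u_l)$ is uniform and independent of their values. Call the remaining tuples \emph{tied}.

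The tuples with all entries equal contribute at most
\[
s^{-d}\sum_{u\text{ light}}a_u^k=O(s^{-d}\theta^{k-2}v^k)=O(s^{-2d}v^k).
\]
Every other tied tuple contains two distinct vectors, and so contributes at most $s^{-2d}\prod_la_{u_l}$. We claim that the sum of $\prod_la_{u_l}$ over all tied tuples is $O(v^k)$. Given the claim, the $k$th moment is $O(s^{-2d}v^k)$, and Markov's inequality finishes the proof.

The linear relations among $u_1,\dots,u_k$ form a subspace of $\mathbb F_2^k$. For a tied tuple, no coordinate vanishes on this subspace. There are $O(1)$ such subspaces. Fix one, with basis $\beta_1,\dots,\beta_n$, and take independent uniform sign vectors $\zeta_1,\dots,\zeta_n$. Let $\xi_l$ be the coordinatewise product of those $\zeta_j$ with $\beta_j(l)=1$. This product is nonempty, so $\xi_l$ is uniform. Expanding $\E\prod_lP(\xi_l)$ gives exactly the sum of $\prod_la_{u_l}$ over the tuples of nonzero vectors that satisfy the relations $\beta_1,\dots,\beta_n$. By H\"older's inequality, this is at most $\|P\|_k^k=O(v^k)$.
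\end{proof}

\subsection{Combining the Levels}

Let $Q=\exp(-(1-\eps)t^2/(2v))$. The tail probability is nonincreasing in $t$, so it suffices to prove
\[
\Pr[S\ge t]\le2Q+O(s^{-2d+4\eps/5})
\]
when $Q\ge s^{-2d}$. In that range $t=O(\sqrt{v\ln s})$, so $Bt/3\le\eta v$ for large $s$.

By Lemmas~\ref{lem:flat} and~\ref{lem:step}, the following hold outside an event of probability $O(s^{-2d})$:
\begin{itemize}
\item $S$ equals $S'=\sum_\alpha\min\{B,F_{d-1,\alpha}(T_d[\alpha])\}$;
\item for $i\in\{1,2\}$, if $\|F_0\|^2\le(i+\eta)v$ then $\|F_{d-1}\|^2\le(i+d\eta)v$.
\end{itemize}
Fix $H_0,\dots,H_{d-1}$ with $\|F_{d-1}\|^2\le(i+d\eta)v$. The terms of $S'$ are independent, are at most $B$, and have nonpositive means. Their second moments sum to at most $\|F_{d-1}\|^2$. Bernstein's inequality gives
\[
\Pr[S'\ge t\mid H_0,\dots,H_{d-1}]\le\exp\left(-\frac{t^2}{2(i+\eps)v}\right)\le Q^{1/i}.
\]
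We now split according to whether $\|F_0\|^2$ is at most $(1+\eta)v$, lies between $(1+\eta)v$ and $(2+\eta)v$, or is larger. Lemma~\ref{lem:base} yields
\[
\Pr[S\ge t]\le Q+O(s^{-d+2\eps/5})\sqrt Q+O(s^{-2d+4\eps/5})\le2Q+O(s^{-2d+4\eps/5}),
\]
where the last step is the AM--GM inequality. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The input $A$ consists of the $2s$ keys with $x_1\in\{0,1\}$ and $x_2=\dots=x_{c-1}=0$. The twist permutes $A$, so we may name these keys by $(\tilde x_1,\tilde x_c)\in\{0,1\}\times\Sigma$. The $s$ keys $(0,a)$ are $0$-independent.

\paragraph{Part (a).}
This is a version, for total variation distance, of the lower bound on linear dependence in~\cite{BBKHT23}. Take $|\cR|=s^{d+6}$, and select a key of $A$ if three given output bits are zero. Then $\mu=s/4$.

By Lemma~\ref{lem:fresh}, the keys $(0,a)$ have independent uniform strings of $d$ derived characters. So with probability at least $\frac12\binom s2s^{-d}$, two of them, say $(0,a)$ and $(0,b)$, get the same string. By linearity and induction over the levels, $(1,a)$ and $(1,b)$ then also get the same string. The four derived keys thus form a zero set. Over the choice of $\hat h$, all four are selected with probability $8^{-3}$.

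Hence, with probability $\Omega(s^{2-d})$, the view contains four hash values whose xor is zero. For $h^*$, this has probability at most $(2s)^4/|\cR|=O(s^{-2-d})$.

\paragraph{Part (b).}
Take $|\cR|=4$, and select a key of $A$ if it hashes to $0$. Then $\mu=s/2$ and $\sigma^2=3s/8$. With probability $s^{-d}/4$, the entries for $x_1=0$ and $x_1=1$ coincide in each of $\tilde h_1,\dots,\tilde h_d,\hat h$. Condition on this event. Then $h(0,a)=h(1,a)$ for all $a$. The values $h(0,a)$ remain independent and uniform, because they use distinct entries of $\hat h$ in position $c$. So $|X|$ is twice a $\mathrm{Bin}(s,1/4)$ variable, and has mean $\mu$ and variance $2\sigma^2$.

Let $\ell=2d+\gamma$ and $t=\sigma\sqrt{2\ell\ln s}$. By the de Moivre--Laplace theorem for moderate deviations,
\[
\Pr[|X|\le\mu-t]\ge\tfrac14s^{-d}\cdot s^{-\ell/2-o(1)}=s^{-2d-\gamma/2-o(1)}.
\]
For $\eps=\gamma/(4\ell)$, on the other hand,
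\[
2\exp\left(-\frac{(1-\eps)t^2}{2\sigma^2}\right)+s^{-2d-\gamma}=O(s^{-2d-3\gamma/4}),
\]
which is smaller for large $s$. \qed

\begin{thebibliography}{AKKRT20}

\bibitem[ABHKT24]{ABHKT24}
A.~Aamand, I.~O. Bercea, J.~B.~T. Houen, J.~Klausen, and M.~Thorup.
Hashing for sampling-based estimation. arXiv:2411.19394, 2024.

\bibitem[AKKRT20]{AKKRT20}
A.~Aamand, J.~B.~T. Knudsen, M.~B.~T. Knudsen, P.~M.~R. Rasmussen, and M.~Thorup.
Fast hashing with strong concentration bounds. In \emph{STOC}, 2020.

\bibitem[BBKHT23]{BBKHT23}
I.~O. Bercea, L.~Beretta, J.~Klausen, J.~B.~T. Houen, and M.~Thorup.
Locally uniform hashing. In \emph{FOCS}, 2023. Theorem numbers refer to arXiv:2308.14134.

\bibitem[DKRT15]{DKRT15}
S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg, and M.~Thorup.
Hashing for statistics over $k$-partitions. In \emph{FOCS}, 2015.

\bibitem[DR98]{DR98}
D.~Dubhashi and D.~Ranjan.
Balls and bins: A study in negative dependence. \emph{Random Structures \& Algorithms}, 13(2), 1998.

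\bibitem[Fre75]{Fre75}
D.~A. Freedman.
On tail probabilities for martingales. \emph{Annals of Probability}, 3(1), 1975.

\bibitem[HT22]{HT22}
J.~B.~T. Houen and M.~Thorup.
Understanding the moments of tabulation hashing via chaoses. In \emph{ICALP}, 2022.

\bibitem[Mar86]{Mar86}
K.~Marton.
A simple proof of the blowing-up lemma. \emph{IEEE Transactions on Information Theory}, 32(3), 1986.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[PT12]{PT12}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
The power of simple tabulation hashing. \emph{Journal of the ACM}, 59(3), 2012.

\bibitem[PT13]{PT13}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Twisted tabulation hashing. In \emph{SODA}, 2013.

\bibitem[SSS95]{SSS95}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan.
Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM Journal on Discrete Mathematics}, 8(2), 1995.

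\bibitem[Tho13]{Tho13}
M.~Thorup.
Simple tabulation, fast expanders, double tabulation, and high independence. In \emph{FOCS}, 2013.

\end{thebibliography}

\end{document}
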